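\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sing}{\mathfrak{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\epsilon}

\title{Rational characters of alternating groups and partitions with square product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of rational-valued irreducible characters of $A_n$ and the rank of the group of central units of $\Z A_n$ both depend on the number $\delta(n)$ of partitions of $n$ into distinct odd parts whose product is a square. We find an asymptotic formula for $\delta(n)$ with relative error $O(n^{-1/2})$. It shows that the proportion of split characters of $A_n$ which are rational is $\exp(-(C+o(1))\sqrt{n}/\log n)$ for an explicit constant $C$. More generally, we count the characters of $A_n$ and of its double cover with any prescribed field of values, uniformly in the field. As applications, we locate the sharp threshold up to which quadratic fields occur equally often, and we obtain the second term in the rank of the central units.
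\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The character table of a symmetric group consists of integers. Frobenius found that this very nearly survives the passage to the alternating group. The only irrationalities are square roots, one for each self-conjugate partition, and the number under the root is, up to sign, the product of the diagonal hook lengths. Schur later found a rule of the same shape for the double covers.

Now and then this product is a perfect square and the irrationality disappears, as it does for a pair of characters of $A_9$. How often this happens is the one piece of information missing from several basic counts: those of the rational characters of $A_n$, of its rational conjugacy classes, and of its irreducible representations over $\Q$. The question mixes an additive condition on a partition with one parity condition at every prime, so the usual product formulas for generating functions are not available.

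In this paper we answer it by an asymptotic formula, and we do the same for every quadratic field, both for $A_n$ and for its double cover. The main term contains a singular series whose factor at a prime $p$ is built from the value of an eta quotient at a point depending on $p/\sqrt{n}$.

\section{Preliminaries}

We identify a partition into distinct parts with a finite set $A$ of positive integers, and write $\Sigma A$ and $\Pi A$ for the sum and the product of its elements. Let $n\geq 4$, and let $\tilde{A}_n$ be the nonsplit double cover of $A_n$.

By the theorem of Frobenius \cite[Theorem 2.5.13]{jameskerber}, the irreducible characters of $A_n$ which do not extend to $S_n$, called \emph{split} characters, come in pairs indexed by the sets $A$ of odd integers with $\Sigma A = n$. The values of either member of the pair generate the field
\begin{align}\label{field}
\Q\left(\sqrt{(-1)^{(n-|A|)/2}\,\Pi A}\right).
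\end{align}
All other irreducible characters are rational. By the theorem of Schur \cite{schur} (see \cite[Chapter 8]{hoffmanhumphreys}), the same description holds for the spin characters of $\tilde{A}_n$, with the pairs now indexed by all sets $A$ of positive integers such that $\Sigma A = n$ and $n - |A|$ is even. So we make the following definition.

\begin{defn}
Let $d\geq 1$ be squarefree. A set $A$ has \emph{type $d$} if $\Pi A$ is $d$ times a square. For odd $d$, let $\delta_d(n)$ be the number of sets of odd positive integers of type $d$ and sum $n$, and put $\delta(n) := \delta_1(n)$. For any $d$, let $\tilde{\delta}_{d}(n)$ (respectively $\tilde{\delta}_{-d}(n)$) be the number of sets $A$ of positive integers of type $d$ and sum $n$ with $n - |A|\equiv 0$ (respectively $2$) modulo $4$.
\end{defn}

For a set of odd integers of type $d$, the field \eqref{field} is $\Q(\sqrt{d^*})$, where $d^* := (-1)^{(d-1)/2}d$. Thus $A_n$ has $2\delta_d(n)$ split characters with field of values $\Q(\sqrt{d^*})$, and $\tilde{A}_n$ has $2\tilde{\delta}_{\pm d}(n)$ split spin characters with field of values $\Q(\sqrt{\pm d})$.

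Let $s(m)$ be the sum of the distinct primes dividing $m$, so that $s(m)\leq m$. A set $A$ of type $d$ and sum $n$ satisfies
\begin{align}\label{excess}
0\leq \sum_{a\in A}\left(a - s(a)\right)\leq n - s(d).
\end{align}
Hence our counts vanish unless $n\geq s(d)$.

Earlier work concerns existence and exact computation. Robinson and Thompson \cite{robinsonthompson} determined the field generated by the whole character table of $A_n$, and Dawsey, Ono, and Wagner \cite{dawseyonowagner} treated the values at elements whose orders involve only prescribed primes. The method there is to pad a prime with distinct odd squares. It also shows that $\delta_d(n) > 0$ once $n - s(d)$ is large. The rank of the group of central units of $\Z A_n$, for which see Ferraz \cite{ferraz}, was computed for $n\leq 600$ by Aleev, Kargapolov, and Sokolov \cite{aleevkargapolovsokolov}.

Closest to this paper is that of Bhunia, Kaur, and Singh \cite{bhuniakaursingh}, which builds on work of Brison. Let $p(n)$ and $sc(n)$ count all partitions and self-conjugate partitions of $n$. They show that $A_n$ has
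\begin{align}\label{bks}
\frac{p(n) - sc(n)}{2} + 2\delta(n)
\end{align}
rational conjugacy classes and as many rational irreducible characters, and that it has $\frac{1}{2}(p(n) + sc(n)) + \delta(n)$ irreducible representations over $\Q$. The functions $p(n)$ and $sc(n)$ are classical. For $\delta(n)$ both they and Brison give tables, and we know of no earlier asymptotic formula.

\section{Main results}

The letter $p$ will denote a prime from now on, and $\|x\|$ is the distance from $x$ to the nearest integer. Implied constants are absolute unless we say otherwise. In particular they never depend on $d$.

We start with the size of $\delta(n)$. For comparison, $\log sc(n) = \pi\sqrt{n/6} + O(\log n)$.

\begin{thm}\label{size}
As $n\to\infty$,
\begin{align}
\log\delta(n) = \pi\sqrt{\frac{n}{6}} - C\frac{\sqrt{n}}{\log n} + O\left(\frac{\sqrt{n}}{(\log n)^2}\right),
\end{align}
where
\begin{align}
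C := \frac{4\sqrt{6}}{\pi}\int_0^\infty \log\left(\frac{2}{1 + \prod_{k\geq 1\ \mathrm{odd}}\tanh(kx/2)}\right)dx.
\end{align}
The same holds for $\tilde{\delta}_{\pm 1}(n)$, with $6$ replaced by $3$ in both formulas and the product taken over all $k\geq 1$.
\end{thm}

Numerically $C$ is about $2.84$. Theorem \ref{size} comes from a true asymptotic formula, valid for every $d$. We treat two cases together.
\begin{itemize}
\item In the \emph{ordinary case}, $\A$ is the set of odd positive integers, $b := \pi^2/24$, $g := 1$, and $\cN_d(n) := \delta_d(n)$.
\item In the \emph{spin case}, $\A$ is the set of all positive integers, $b := \pi^2/12$, $g := 4$, and $\cN_d(n)$ is either one of $\tilde{\delta}_{\pm d}(n)$.
\end{itemize}
For $\Re w > 0$ let
\begin{align}
E(w) := \prod_{k\in\A}\left(1 + e^{-kw}\right),\qquad \phi(w) := \prod_{k\in\A}\frac{1 - e^{-kw}}{1 + e^{-kw}}.
\end{align}
For squarefree $d\in\A$, put $\eps_p := -1$ if $p\mid d$ and $\eps_p := 1$ otherwise. Define the singular series
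\begin{align}
\Sing_d(w) := \prod_{p\in\A}\frac{1 + \eps_p\,\phi(pw)}{2},
\end{align}
and for $t > 0$ let
\begin{align}
H(t) = H_d(t) := nt + \log E(t) + \log\Sing_d(t).
\end{align}

\begin{thm}\label{main}
There is an absolute constant $N_0$ with the following property. Let $d\in\A$ be squarefree, and suppose that $N := n - s(d)\geq N_0$. Then $H$ attains its minimum on $(0,\infty)$ at a unique point $\tau$, and
\begin{align}\label{main formula}
\cN_d(n) = \frac{e^{H(\tau)}}{g\sqrt{2\pi H''(\tau)}}\left(1 + O(N^{-1/2})\right).
\end{align}
Moreover,
\begin{align}\label{saddle}
\tau = \sqrt{\frac{b}{N}}\left(1 + O\left(\frac{1}{\log N}\right)\right),\qquad H''(\tau) = \frac{2N^{3/2}}{\sqrt{b}}\left(1 + O\left(\frac{1}{\log N}\right)\right).
\end{align}
\end{thm}

For instance, the remaining term in \eqref{bks} satisfies
\begin{align}
\delta(n)\sim\frac{1}{2\cdot 24^{1/4}\,n^{3/4}}\,\min_{t > 0}\ e^{nt}E(t)\prod_{p > 2}\frac{1 + \phi(pt)}{2}.
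\end{align}
By \eqref{excess}, the hypothesis $N\geq N_0$ excludes at most $N_0$ values of $n$ with $\cN_d(n)\neq 0$ for each $d$.

The singular series has a simple meaning in the independent model for random partitions (see Fristedt \cite{fristedt}). Include each $k\in\A$ in a random set with probability $1/(1 + e^{kt})$. Then the factor of $\Sing_d(t)$ at $p$ is the probability that the number of chosen multiples of $p$ has the parity given by $\eps_p$. These events are dependent, and their intersection has exponentially small probability, so one cannot just discard events that are rare in the unconditioned model. Theorem \ref{main} says that multiplying the probabilities gives the right answer all the same. The proof runs the circle method in its saddle point form, as in Roth--Szekeres \cite{rothszekeres}. It treats small and large primes separately, as is customary for random multiplicative functions.

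Next we compare different fields. Among split characters, $\Q$ is asymptotically the most common field of values, and the fields ramified only at small primes tie with it.

\begin{thm}\label{comparison}
In either case the following hold as $n\to\infty$.
\begin{itemize}
\item Uniformly in $d$, we have $\cN_d(n)\leq (1 + o(1))\,\cN_1(n)$.
\item Uniformly over those $d$ whose prime factors are all at most $6\sqrt{bn}/\log n$, we have $\cN_d(n)\sim\cN_1(n)$.
\item If $\beta > 6$ is fixed and $d$ is the product of the primes in $\A$ up to $\beta\sqrt{bn}/\log n$, then $\cN_d(n) = o(\cN_1(n))$.
\end{itemize}
\end{thm}

For $A_n$ the threshold is $\pi\sqrt{3n/2}/\log n$.

Finally, we return to the central units. The leading term $\frac{1}{2}sc(n)$ of their rank is easy to guess, and Theorem \ref{main} supplies the next one.

\begin{thm}[Cf.\ Aleev--Kargapolov--Sokolov \cite{aleevkargapolovsokolov}]\label{units}
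Let $r_n$ be the rank of the group of central units of $\Z A_n$. There is an absolute constant $c > 0$ such that, for large $n$,
\begin{align}
r_n = \frac{sc(n)}{2} - \delta(n)\left(1 + O(e^{-c\sqrt{n}})\right).
\end{align}
\end{thm}

\section{Proofs}

Both $E$ and $\phi$ are eta quotients, up to an exponential factor. Write $P(w) := \prod_{k\geq 1}(1 - e^{-kw})$. In the ordinary case
\begin{align}
E(w) = \frac{P(2w)^2}{P(w)P(4w)},\qquad \phi(w) = \frac{P(w)^2P(4w)}{P(2w)^3},
\end{align}
and in the spin case $E(w) = P(2w)/P(w)$ and $\phi(w) = P(w)^2/P(2w)$. The transformation law of the eta function \cite[Theorem 3.1]{apostol} reads
\begin{align}\label{eta}
P(w) = \sqrt{\frac{2\pi}{w}}\,\exp\left(\frac{w}{24} - \frac{\pi^2}{6w}\right)P\left(\frac{4\pi^2}{w}\right)\qquad (\Re w > 0).
\end{align}
It gives the control over the local factors that we need.

\begin{lem}\label{local}
There is a $\kappa\in(0,\frac{1}{4}]$ such that the following hold in the sector $\Omega := \{w\neq 0 : |\arg w| < \kappa\}$.
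\begin{itemize}
\item We have $\log E(w) = b/w + O(1)$ and $\phi(w)\ll e^{-1/|w|}$.
\item The functions
\begin{align}
\psi_{1}(w) := \log\frac{1 + \phi(w)}{2},\qquad \psi_{-1}(w) := w + \log\frac{1 - \phi(w)}{2}
\end{align}
continue holomorphically from the positive axis to $\Omega$, and $\psi_{\pm 1}(w)\ll e^{-\Re w}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $|\arg w|\leq\frac{1}{4}$. As $w\to 0$, equation \eqref{eta} gives $\log E(w) = b/w + O(1)$, and
\begin{align}\label{phi small}
\phi(w)\sim\sqrt{2}\,e^{-3b/w}\qquad\text{or}\qquad\phi(w)\sim 2\sqrt{\pi/w}\;e^{-3b/w}
\end{align}
in the ordinary and spin cases respectively. Since $3b\cos\frac{1}{4} > 1$, the first claim holds for small $w$. It is trivial when $|w|\gg 1$.

As $w\to\infty$ we have $\phi(w) = 1 - 2e^{-w} + O(e^{-2\Re w})$. Together with \eqref{phi small}, this proves the second claim when $|w|$ is sufficiently large or sufficiently small. On the positive axis $0 < \phi < 1$. By compactness, $1\pm\phi$ has no zeros in the remaining range of $|w|$ in a narrow enough closed sector, and there the logarithms are bounded.
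\end{proof}

We will also use the following elementary inequality.

\begin{lem}\label{bilinear}
Let $M\geq 100$, and let $\E$ denote the average over odd $a,a'\in[1,M]$. For all real $\alpha$,
\begin{align}
\E\,\|aa'\alpha\|\gg\min\left(1, M^2\|\alpha\|\right).
\end{align}
\end{lem}

\begin{proof}
Let $\nu\geq 0$ be an even, subadditive function on $\R/\Z$, let $\gamma\in\R$, and put $\eta := \E\,\nu(a\gamma)$. Call an odd $a\leq M$ good if $\nu(a\gamma)\leq 100\eta$. At most $1\%$ of them are not good. So every even $h\in[0,M/2]$ is a difference of two good numbers, and every odd $h\in[1,M/2]$ differs from a good number by such an even number. Hence
\begin{align}\label{all h}
\nu(h\gamma)\leq 300\eta\qquad (1\leq h\leq M/2).
\end{align}
Note also that if $\|h\gamma\| < \frac{1}{4}$ for all $1\leq h\leq M/2$, then $\|h\gamma\| = h\|\gamma\|$ for these $h$, by induction on $h$.

Taking $\nu = \|\cdot\|$, these two facts give $\E\,\|a'\gamma\|\gg\min(1,M\|\gamma\|)$ for every $\gamma$. Therefore
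\begin{align}
\E\,\|aa'\alpha\|\gg\eta' := \E\min(1,M\|a\alpha\|).
\end{align}
If $\eta'\geq\frac{1}{300}$ we are done. Otherwise apply \eqref{all h} with $\nu(x) = \min(1,M\|x\|)$ and $\gamma = \alpha$. We get $\|h\alpha\|\leq 300\eta'/M < \frac{1}{4}$ for all $h\leq M/2$, so $\|\alpha\|\ll\eta'/M^2$.
\end{proof}

\subsection{Proof of Theorems \ref{size} and \ref{main}.}

Throughout, $N$ is larger than a suitable absolute constant.

\subsubsection{The saddle point.}

Since $n = N + \sum_{p\mid d}p$, we have
\begin{align}
H(z) = Nz + \log E(z) + \sum_{p\in\A}\psi_{\eps_p}(pz),
\end{align}
which continues $H$ to $\Omega$. Chebyshev's bound gives $\sum_p e^{-pt}\ll 1/(t\log(2 + 1/t))$ for $t > 0$. So by Lemma \ref{local},
\begin{align}\label{H shape}
H(z) = Nz + \frac{b}{z} + R(z),\qquad R(z)\ll 1 + \frac{1}{|z|\log(2 + 1/|z|)}\qquad (z\in\Omega).
\end{align}
This bound does not depend on $d$.

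Let $t_0 := \sqrt{b/N}$. By \eqref{H shape},
\begin{align}\label{H at t0}
H(t_0) = 2\sqrt{bN} + O\left(\sqrt{N}/\log N\right),
\end{align}
while $H(t)\geq Nt + b/(2t) - O(1)$ for all $t > 0$. Thus $H$ attains its minimum, and every point where it does so lies in an interval of the form $t\asymp N^{-1/2}$. On this interval, Cauchy's estimate on the disc $|z - t|\leq\kappa t/2$ gives $R^{(j)}(t)\ll t^{-j-1}/\log N$ for $j = 1,2$. So $H'' > 0$ there, and the minimum point $\tau$ is unique. The equation $H'(\tau) = 0$ now gives \eqref{saddle}. Expanding $H$ about $\tau$, we also find that
\begin{align}\label{tau versus t0}
H(\tau) = H(t_0) + O\left(\sqrt{N}/(\log N)^2\right).
\end{align}

From now on, write
\begin{align}
L := 1/\tau\asymp\sqrt{N},\qquad y := L^{3/5},\qquad \rho := \exp(-L^{1/6}).
\end{align}

\subsubsection{Removing the parts that couple large primes.}

Call $m\in\A$ \emph{smooth} if it has no prime factor greater than $y$. Call it \emph{regular} if it is smooth or has the form $pk$ with $p > y$ and $k\leq y$. In the latter case $p$ and $k$ are determined by $m$, and $p\nmid k$. Every prime in $\A$ is regular. An irregular $m$ has the form $pk$ with $p,k > y$, so
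\begin{align}\label{irregular}
m > y^2 = L^{6/5},\qquad s(m)\leq p + k\leq m/2.
\end{align}
Call a finite subset of $\A$ regular if all of its elements are. For $\zeta^g = 1$ and $\Re z > 0$, let
\begin{align}
Z_\zeta(z) := \sum_{A\text{ regular of type }d}\zeta^{|A|}e^{-z\Sigma A}.
\end{align}

Irregular parts are rare, but we need them to be rare among the sets of type $d$. We show this by switching. Let $B$ be a finite nonempty set of irregular numbers, and let $T$ be the set of primes dividing $\Pi B$ to an odd power. Then $\Sigma T\leq\frac{1}{2}\Sigma B$ by \eqref{irregular}. If $A$ is regular and $A\cup B$ has type $d$, then the symmetric difference $A\triangle T$ is regular of type $d$. It determines $A$, and
\begin{align}
\Sigma(A\cup B)\geq\Sigma(A\triangle T) + \tfrac{1}{2}\Sigma B.
\end{align}
So, for a given $B$, the sum of $e^{-\tau\Sigma(A\cup B)}$ over these $A$ is at most $e^{-\tau\Sigma B/2}Z_1(\tau)$. Now sum over $B$. The number of sets of type $d$ and sum $n$ which are not regular is at most
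\begin{align}\label{irregular count}
e^{n\tau}Z_1(\tau)\left(\prod_{m > y^2}\left(1 + e^{-m\tau/2}\right) - 1\right)\ll\rho\,e^{n\tau}Z_1(\tau).
\end{align}

\subsubsection{Extracting the singular series.}

Let $\cP$ be the set of primes in $\A$ up to $y$. For $S\subseteq\cP$, let $\chi_S$ be the completely multiplicative function equal to $-1$ at the primes of $S$ and to $1$ at all other primes. For a regular set, the condition of having type $d$ at a prime $p > y$ just prescribes the parity of the number of multiples of $p$. The conditions at the primes of $\cP$ are detected by $2^{-|\cP|}\sum_S\chi_S(d\,\Pi A)$. Hence
\begin{align}\label{decomposition}
Z_\zeta(z) = \sum_{S\subseteq\cP}\chi_S(d)\,G_{\zeta,S}(z),
\end{align}
where
\begin{align}
G_{\zeta,S}(z) := 2^{-|\cP|}\prod_{m\text{ smooth}}\left(1 + \zeta\chi_S(m)e^{-mz}\right)\prod_{p > y}\ \sum_{\substack{K\subseteq\A\cap[1,y]\\ (-1)^{|K|} = \eps_p}}\zeta^{|K|}\chi_S(\Pi K)\,e^{-pz\Sigma K}.
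\end{align}
Everything here converges absolutely. The main term will come from $G := G_{1,\emptyset}$.

\begin{lem}\label{main term}
For $|z - \tau|\leq\kappa\tau/2$ we have $e^{nz}G(z) = e^{H(z)}(1 + O(\rho))$.
\end{lem}

\begin{proof}
Let $\phi_y$ be the product defining $\phi$, restricted to $k\leq y$. The factor of $G$ at $p > y$ equals
\begin{align}
\frac{1 + \eps_p\phi_y(pz)}{2}\prod_{k\in\A,\ k\leq y}\left(1 + e^{-pkz}\right),
\end{align}
and so
\begin{align}
G(z) = E(z)\prod_{m\text{ irregular}}\left(1 + e^{-mz}\right)^{-1}\cdot\prod_{p\in\cP}\frac{1}{2}\cdot\prod_{p > y}\frac{1 + \eps_p\phi_y(pz)}{2}.
\end{align}
Since $\Re z\geq\tau/2$, the first product is $1 + O(\rho)$ by \eqref{irregular}. For $p\in\cP$ we have $|pz|\leq 2L^{-2/5}$, so $\phi(pz)\ll\exp(-\frac{1}{2}L^{2/5})$. Thus the second product agrees with the corresponding part of $\Sing_d(z)$ up to a factor $1 + O(\rho)$.

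For $p > y$, put $x := \Re(pz)\geq p/(2L)$. Then $yx\geq\frac{1}{2}L^{1/5}$, so $\sum_{k > y}e^{-kx}\ll Le^{-yx}$ is small. By Lemma \ref{local},
\begin{align}
\phi_y(pz) - \phi(pz)\ll Le^{-yx},\qquad |1 + \eps_p\phi(pz)|\gg e^{-x}.
\end{align}
Replacing $\phi_y$ by $\phi$ therefore changes the factor at $p$ by a relative error $O(Le^{-(y-1)p/(2L)})$. These errors sum to $O(\rho)$ over $p > y$. Hence $G(z) = E(z)\Sing_d(z)(1 + O(\rho))$.
\end{proof}

\subsubsection{The minor arcs.}

Let $z = \tau + i\theta$ with $|\theta|\leq\pi$, and set
\begin{align}
u(m) := \zeta\chi_S(m)e^{-im\theta},\qquad D := \sum_{m\leq L,\ m\text{ smooth}}|1 - u(m)|^2.
\end{align}
For $|u| = 1$ and $e^{-1}\leq x\leq 1$, the identity $|1 + ux|^2 = (1 + x)^2 - x|1 - u|^2$ gives
\begin{align}\label{one factor}
|1 + ux|\leq(1 + x)\exp\left(-\tfrac{1}{12}|1 - u|^2\right).
\end{align}
Apply this to the smooth $m\leq L$, and apply the triangle inequality to all the other factors of $G_{\zeta,S}$. We get
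\begin{align}\label{G bound}
|G_{\zeta,S}(\tau + i\theta)|\leq G(\tau)\,e^{-D/12}.
\end{align}
So we must show that no multiplicative character $\chi_S$ can imitate an additive character.

\begin{lem}\label{dichotomy}
If $D < L^{9/10}$, then $\zeta = 1$ and $|\theta|\leq 1/L$.
\end{lem}

\begin{proof}
Here $o(1)$ refers to $L\to\infty$, uniformly in all other parameters. Take $M := \sqrt{L}/2$ in Lemma \ref{bilinear}. The products $aa'$ are smooth and at most $L$, and in the spin case so are the numbers $4aa'$. There are $\gg L$ pairs $(a,a')$, and by the divisor bound each integer is the product of $O(L^{1/20})$ of them. By Cauchy--Schwarz,
\begin{align}\label{near one}
\E\,|1 - u(aa')| = o(1),\qquad\text{and in the spin case}\quad\E\,|1 - u(4aa')| = o(1).
\end{align}

Since $u(m)^4 = e^{-4im\theta}$, we have $\|2m\theta/\pi\|\leq\frac{1}{4}|1 - u(m)^4|\leq|1 - u(m)|$. Lemma \ref{bilinear} now gives $\|2\theta/\pi\| = o(1/L)$. That is, $\theta = j\pi/2 + o(1/L)$ for an integer $j$ with $|j|\leq 2$. Writing $\xi := i^{-j}$, we have $u(m) = \zeta\chi_S(m)\xi^m + o(1)$ for $m\leq L$.

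For odd $a,a'$ we have $aa'\equiv 1 + (a - 1) + (a' - 1)\pmod 4$. So \eqref{near one} yields
\begin{align}
\zeta\xi\left(\E\,\chi_S(a)\xi^{a-1}\right)^2 = 1 + o(1).
\end{align}
As $\xi^{a-1} = \pm 1$, the square is a nonnegative real number. This forces the fourth root of unity $\zeta\xi$ to be $1$. In the ordinary case $\zeta = 1$ by definition. In the spin case the second half of \eqref{near one} gives $\zeta(\E\,\chi_S(a))^2 = 1 + o(1)$, so again $\zeta = 1$. Hence $\xi = 1$ and $j = 0$.
\end{proof}

It remains to bound $D$ from below when $\zeta = 1$ and $|\theta|\leq 1/L$. Each smooth $m\leq L$ with $\chi_S(m) = -1$ then contributes at least $1$ to $D$. There are three possibilities.
\begin{itemize}
\item Suppose that $S$ contains a prime $p\leq L^{1/5}$. For each odd $m\leq y$, the numbers $m$ and $pm$ are smooth and at most $L$, and $\chi_S$ is $-1$ on one of them. An integer lies in at most two such pairs, so $D\geq y/5$.
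\item Suppose that $S$ is nonempty and all of its primes exceed $L^{1/5}$. The numbers $pk$ with $p\in S$ and $k\leq L^{1/5}$ odd are distinct, smooth, and at most $L$, and $\chi_S$ is $-1$ on all of them. So $D\geq|S|L^{1/5}/3$.
\item Suppose that $S$ is empty. By Mertens' theorem, the number of odd smooth $m\leq L$ is at least
\begin{align}
\frac{L}{2} - 1 - \sum_{y < p\leq L}\left(\frac{L}{2p} + 1\right) = \left(1 - \log\frac{5}{3} + o(1)\right)\frac{L}{2}\gg L.
\end{align}
Each contributes $\gg m^2\theta^2$, so $D\gg L^3\theta^2$.
\end{itemize}

Since $|\cP| = o(y)$, it follows that for every $\theta$ the sum of $e^{-D/12}$ over all pairs $(\zeta,S)\neq(1,\emptyset)$ is at most
\begin{align}
4\cdot 2^{|\cP|}e^{-L^{9/10}/12} + 2^{|\cP|}e^{-y/60} + \left(1 + e^{-L^{1/5}/36}\right)^{|\cP|} - 1\ll\rho.
\end{align}
By \eqref{decomposition} and \eqref{G bound}, we conclude that, uniformly in $\theta$,
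\begin{align}\label{Z estimate}
Z_\zeta(\tau + i\theta) = \begin{cases} G(\tau + i\theta) + O(\rho\,G(\tau)) & \zeta = 1,\\ O(\rho\,G(\tau)) & \zeta\neq 1.\end{cases}
\end{align}
We have also shown that, for an absolute $c > 0$,
\begin{align}\label{G decay}
|G(\tau + i\theta)|\leq G(\tau)\exp\left(-c\min(L^{9/10},L^3\theta^2)\right).
\end{align}

\subsubsection{The major arc.}

The sets counted by $\cN_d(n)$ are those of type $d$ and sum $n$ whose cardinality lies in a prescribed class $\ell\bmod g$. The number of regular ones is
\begin{align}
\frac{1}{g}\sum_{\zeta^g = 1}\frac{\zeta^{-\ell}}{2\pi}\int_{-\pi}^{\pi}Z_\zeta(\tau + i\theta)\,e^{n(\tau + i\theta)}\,d\theta.
\end{align}
By \eqref{Z estimate} and Lemma \ref{main term}, $e^{n\tau}Z_1(\tau)\ll e^{n\tau}G(\tau)\ll e^{H(\tau)}$. So by \eqref{irregular count} there are $O(\rho\,e^{H(\tau)})$ others. Put $\theta_0 := L^{-3/2}\log L$. Using \eqref{Z estimate} everywhere, \eqref{G decay} for $|\theta| > \theta_0$, and Lemma \ref{main term} for $|\theta|\leq\theta_0$, we obtain
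\begin{align}
\cN_d(n) = \frac{1}{2\pi g}\int_{-\theta_0}^{\theta_0}e^{H(\tau + i\theta)}\,d\theta + O\left(L^{-10}e^{H(\tau)}\right).
\end{align}

By \eqref{H shape}, $H(z)\ll L$ on the disc $|z - \tau|\leq\kappa\tau/2$. Cauchy's estimate then gives $H'''\ll L^4$ and $H^{(4)}\ll L^5$ on the path of integration. Recall that $H'(\tau) = 0$ and $H''(\tau)\asymp L^3$. Since $L^4\theta_0^3 = o(1)$, for $|\theta|\leq\theta_0$ we have
\begin{align}
e^{H(\tau + i\theta)} = e^{H(\tau) - H''(\tau)\theta^2/2}\left(1 - \frac{i}{6}H'''(\tau)\theta^3 + O\left(L^5\theta^4 + L^8\theta^6\right)\right).
\end{align}
The cubic term is odd and integrates to zero. The last term contributes a relative error $O(1/L)$, and the Gaussian tails beyond $\theta_0$ contribute less. As $L\asymp\sqrt{N}$, this proves \eqref{main formula}, and with it Theorem \ref{main}.

\subsubsection{The size of the singular series.}

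To deduce Theorem \ref{size}, take $d = 1$, so that $N = n$. By \eqref{main formula}, \eqref{saddle}, \eqref{tau versus t0}, and Lemma \ref{local},
\begin{align}\label{log count}
\log\cN_1(n) = 2\sqrt{bn} - \sum_p f(pt_0) + O\left(\frac{\sqrt{n}}{(\log n)^2}\right),\qquad f := -\psi_1.
\end{align}
Including the prime $2$ in the ordinary case costs only $O(1)$. We have $f'(x)\ll e^{-x/2}$ for $x > 0$, by Lemma \ref{local} and Cauchy's estimate applied to $f - \log 2$ for $x\leq 1$ and to $f$ for $x\geq 1$. With $\pi(\cdot)$ the prime counting function,
\begin{align}
\sum_p f(pt) = -\int_0^\infty\pi(x/t)f'(x)\,dx.
\end{align}
Let $t$ be small. The ranges $x < t^{1/2}$ and $x > t^{-1/2}$ contribute $O(1)$, because $\pi(x/t)\leq x/t$. In between, the prime number theorem gives
\begin{align}
\pi(x/t) = \frac{x}{t\log(1/t)}\left(1 + O\left(\frac{1 + |\log x|}{\log(1/t)}\right)\right).
\end{align}
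Since $-\int_0^\infty xf'(x)\,dx = \int_0^\infty f(x)\,dx$, we get
\begin{align}
\sum_p f(pt_0) = \frac{2}{\sqrt{b}}\cdot\frac{\sqrt{n}}{\log n}\int_0^\infty f(x)\,dx + O\left(\frac{\sqrt{n}}{(\log n)^2}\right).
\end{align}
Substituting this into \eqref{log count} proves Theorem \ref{size}.

\subsection{Proof of Theorem \ref{comparison}.}

Write $\tau_d$ for the minimum point of $H_d$, and let
\begin{align}
\Delta(t) := H_1(t) - H_d(t) = \sum_{p\mid d}\log\frac{1 + \phi(pt)}{1 - \phi(pt)}\geq 2\sum_{p\mid d}\phi(pt)\geq 0.
\end{align}
When $N\geq n/2$, Theorem \ref{main} gives
\begin{align}\label{ratio}
\frac{\cN_d(n)}{\cN_1(n)}\sim\left(\frac{n}{N}\right)^{3/4}e^{H_d(\tau_d) - H_1(\tau_1)}.
\end{align}
By the minimality of $\tau_1$ and $\tau_d$,
\begin{align}\label{sandwich}
-\Delta(\tau_d)\leq H_d(\tau_d) - H_1(\tau_1)\leq-\Delta(\tau_1).
\end{align}

For the first claim, fix $0 < \eps < \frac{1}{2}$. If $N\geq(1 - \eps)n$, the ratio \eqref{ratio} is at most $(1 - \eps)^{-3/4} + o(1)$. If $N_0\leq N < (1 - \eps)n$, then \eqref{main formula} and \eqref{H at t0} give $\log\cN_d(n)\leq 2\sqrt{b(1 - \eps)n} + o(\sqrt{n})$, so $\cN_d(n) = o(\cN_1(n))$ by Theorem \ref{size}. Suppose finally that $N < N_0$. A composite number $a$ has $s(a)\leq a/2 + 2$, so by \eqref{excess} there are $O(1)$ possibilities for the set of parts which are not prime. That set and $d$ determine the prime parts, so $\cN_d(n) = O(1)$. Letting $\eps\to 0$ proves the claim.

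For the other two claims, we allow implied constants to depend on $\beta$. In both we have $s(d)\ll n/(\log n)^2$. So $N\sim n$, and by \eqref{saddle} both $\tau_1$ and $\tau_d$ are of the form
\begin{align}
t = \sqrt{b/n}\,\left(1 + O(1/\log n)\right).
\end{align}
For such $t$, fixed $\gamma > 0$, and $X := \gamma\sqrt{bn}/\log n$, we have $3b/(Xt) = (3/\gamma)\log n + O_\gamma(1)$. Hence \eqref{phi small} gives
\begin{align}\label{phi threshold}
n^{-3/\gamma}\ll_\gamma\phi(Xt)\ll_\gamma n^{-3/\gamma}\sqrt{\log n}.
\end{align}
Note that $\phi$ is increasing on the positive axis.

In the second claim $d$ has $O(\sqrt{n}/(\log n)^2)$ prime factors. Taking $\gamma = 6$ in \eqref{phi threshold}, we get $\Delta(\tau_d)\ll(\log n)^{-3/2}$. So the ratio \eqref{ratio} tends to $1$ by \eqref{sandwich}.

In the third claim take $\gamma = (6 + \beta)/2$. Then $d$ has $\gg\sqrt{n}/(\log n)^2$ prime factors greater than $X$. So
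\begin{align}
\Delta(\tau_1)\gg n^{\frac{1}{2} - \frac{3}{\gamma}}(\log n)^{-2}\to\infty,
\end{align}
and the ratio tends to $0$.

\subsection{Proof of Theorem \ref{units}.}

The center of $\Z A_n$ is an order in the product of the fields of values of the irreducible characters, with one factor for each Galois orbit. By Dirichlet's unit theorem, $r_n$ is the number of real quadratic factors (cf.\ Ferraz \cite{ferraz}). By \eqref{field}, this is the number of sets $A$ of odd integers with sum $n$ such that $\Pi A$ is $1\bmod 4$ and not a square. There are $sc(n)$ sets of odd integers with sum $n$. So, with $\chi$ the nontrivial character modulo $4$,
\begin{align}\label{rank}
r_n = \frac{sc(n) + \sigma(n)}{2} - \delta(n),\qquad\text{where}\quad\sum_{n\geq 0}\sigma(n)q^n := \prod_{k\text{ odd}}\left(1 + \chi(k)q^k\right).
\end{align}

Let $t_0 = \sqrt{b/n}$ and $u(k) := \chi(k)e^{-ik\theta}$. For odd $k$ we have $u(3k) = -u(k)^3$, so
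\begin{align}
2\leq|1 - u(3k)| + 3\,|1 - u(k)|.
\end{align}
Thus one of $|1 - u(k)|$ and $|1 - u(3k)|$ is at least $\frac{1}{2}$. It follows that the sum of $|1 - u(k)|^2$ over odd $k\leq 1/t_0$ is $\gg\sqrt{n}$, uniformly in $\theta$. By \eqref{one factor} and Cauchy's inequality on the circle $|q| = e^{-t_0}$, there is a $c > 0$ such that
\begin{align}
|\sigma(n)|\leq e^{nt_0}E(t_0)\,e^{-2c\sqrt{n}}\ll\exp\left(\pi\sqrt{n/6} - 2c\sqrt{n}\right).
\end{align}
By Theorem \ref{size} this is $O(\delta(n)e^{-c\sqrt{n}})$ for large $n$. Substituting into \eqref{rank} finishes the proof.

\end{document}
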